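\documentclass[12pt,reqno]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[The model theorem for analytic $m$-isometries]{A short proof of the model theorem for a class of analytic $m$-isometries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ghara, Gupta and Reza characterized, by a set of operator inequalities, the analytic $m$-isometries which are shifts on weighted Dirichlet-type spaces induced by tuples of semi-spectral measures. We give a short proof of their theorem, for every $m$ and every multiplicity. It rests on one formula, which writes a weighted Dirichlet integral of any order as a weighted sum of squared norms of the tails of a series, and which follows from two applications of Parseval's identity. No wandering subspace theorem and no estimate for radial dilations is needed.
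\end{abstract}

\maketitle

\section{Introduction}
Throughout, $\mathcal H$ and $\mathcal E$ are complex separable Hilbert spaces, and $\mathcal B(\mathcal H)$ is the algebra of bounded operators on $\mathcal H.$ The \emph{defect operators} of $T\in\mathcal B(\mathcal H)$ are given by
\[
\beta_0(T):=I,\qquad \beta_{r+1}(T):=T^*\beta_r(T)T-\beta_r(T),
\]
so that $\beta_r(T)=\sum_{j=0}^r(-1)^{r-j}\binom rj{T^*}^jT^j.$ One calls $T$ an \emph{$m$-isometry} if $\beta_m(T)=0$ (see \cite{AS}), and \emph{analytic} if $\bigcap_{n\geqslant0}T^n\mathcal H=\{0\}.$ The equation $\beta_m(T)=0$ can be rearranged into the form $XT=I.$ Thus an $m$-isometry is left invertible, and $L_T:=(T^*T)^{-1}T^*$ is a left inverse of it.

Let $\mathcal O(\mathbb D,\mathcal E)$ be the space of $\mathcal E$-valued holomorphic functions on the unit disc $\mathbb D,$ and let $H^2(\mathcal E)$ be the Hardy space. A \emph{semi-spectral measure} $\mu$ on the unit circle $\mathbb T$ is a weakly countably additive Borel measure whose values are positive operators in $\mathcal B(\mathcal E).$ Its Poisson integral is $P_\mu(z)=\int_{\mathbb T}\frac{1-|z|^2}{|z-\zeta|^2}\,d\mu(\zeta).$ For $n\geqslant1,$ the \emph{weighted Dirichlet integral of order $n$} of $f\in\mathcal O(\mathbb D,\mathcal E)$ is
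\[
D_{\mu,n}(f):=\frac1{n!(n-1)!}\int_{\mathbb D}\big\langle P_\mu(z)f^{(n)}(z),f^{(n)}(z)\big\rangle(1-|z|^2)^{n-1}dA(z),
\]
where $dA$ is normalized area measure. Given a tuple $\pmb\mu=(\mu_1,\ldots,\mu_{m-1})$ of semi-spectral measures, the \emph{weighted Dirichlet-type space} $\mathcal H_{\pmb\mu}(\mathcal E)$ consists of those $f\in\mathcal O(\mathbb D,\mathcal E)$ for which
\[
\|f\|^2_{\pmb\mu}:=\|f\|^2_{H^2(\mathcal E)}+\sum_{r=1}^{m-1}D_{\mu_r,r}(f)<\infty.
\]
It is a Hilbert space: a Cauchy sequence converges in $H^2(\mathcal E),$ hence pointwise together with all derivatives, and then in norm by Fatou's lemma. We write $M_z$ for multiplication by the coordinate function.

Richter \cite{R91} represented every cyclic analytic $2$-isometry as $M_z$ on such a space, and Olofsson \cite{Ol} removed the cyclicity assumption. Rydhe \cite{Ry} used higher order integrals, with distributions in place of measures, to model cyclic $m$-isometries; see \cite{KR} for a recent extension. The subject of this article is the following theorem of Ghara, Gupta and Reza \cite[Theorem 1.2]{GGR}.

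\begin{theorem}\label{model}
Let $m\geqslant2$ and $T\in\mathcal B(\mathcal H).$ The following are equivalent.
\begin{itemize}
\item[\rm(i)] $T$ is an analytic $m$-isometry and
\begin{equation}\label{ineq}
\beta_r(T)\geqslant\sum_{k=1}^\infty{L_T^*}^k\beta_{r+1}(T)L_T^k,\qquad r=1,\ldots,m-2.
\end{equation}
\item[\rm(ii)] $T$ is unitarily equivalent to $M_z$ on $\mathcal H_{\pmb\mu}(\mathcal E),$ where $\mathcal E=\ker T^*,$ for some $(m-1)$-tuple $\pmb\mu$ of $\mathcal B(\mathcal E)$-valued semi-spectral measures on $\mathbb T.$
\end{itemize}
\end{theorem}

The series in \eqref{ineq} may be read in the weak or the strong operator topology, since their terms turn out to be positive.

The proof in \cite{GGR} has several stages. Difference identities for integrals over smaller discs, combined with embeddings into Dirichlet spaces with radial weights, show that $z$ is a multiplier. A positivity theorem of Shimorin leads to a contractive estimate for radial dilations, and so to the density of polynomials. A wandering subspace theorem for $m$-concave operators is proved next. Finally, Gram matrices are compared by induction.

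We replace these stages by a single formula. Call $(V,W)$ a \emph{dilation} of $\mu$ if $W$ is a unitary operator on a Hilbert space $\mathcal K,$ $V:\mathcal E\to\mathcal K$ is bounded, and $\mu(\cdot)=V^*F(\cdot)V,$ where $F$ is the spectral measure of $W.$ Naimark's theorem \cite[Theorem 4.6]{Pa} states that every semi-spectral measure on $\mathbb T$ has a dilation.

\begin{theorem}\label{tail}
Let $(V,W)$ be a dilation of $\mu$ and let $n\geqslant1.$ For every $f=\sum_{j\geqslant0}a_jz^j$ in $\mathcal O(\mathbb D,\mathcal E),$
\[
D_{\mu,n}(f)=\sum_{k=n}^\infty\binom{k-1}{n-1}\Big\|\sum_{j=k}^\infty W^jVa_j\Big\|^2,
\]
where the right side is taken to be $\infty$ if $\sum_jW^jVa_j$ does not converge in norm.
\end{theorem}

This is proved in Section \ref{sec2}. In Section \ref{sec3} we read off from it the implication (ii)$\Rightarrow$(i) and the density of polynomials. In Section \ref{sec4} we use it to see that the natural map of $\mathcal H$ into $\mathcal H_{\pmb\mu}(\mathcal E)$ is an injective contraction which takes the span of the spaces $T^k\mathcal E$ isometrically onto the polynomials. Such a map has to be unitary. Besides the spectral theorem and basic functional analysis, we use only Naimark's theorem and the fact that every isometry extends to a unitary operator on a larger space \cite[Proposition I.2.3]{NF}.

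Several ingredients have earlier sources. For $\mathcal E=\mathbb C$ and a point mass $\mu,$ Theorem \ref{tail} is the coefficient form of the local Douglas formula, due to Richter and Sundberg \cite{RS} for $n=1$ and to Ghara, Gupta and Reza \cite[Theorem 1.1]{GGR2} for all $n.$ The latter is proved by computing reproducing kernels. The scalar formula was applied to polynomial approximation in \cite{MR,GGR3}. Recursive relatives of Theorem \ref{tail} for operator measures are reached in \cite[Lemma 2.10 and Corollary 3.3]{GGR}, the second by way of the dilation estimate. The basis in Lemma \ref{helmert} is the classical weighted Helmert basis \cite{La}; for $n=1$ its orthogonality also appears in the study of the Ces\`aro operator \cite{BHS}. The map $U$ of Section \ref{sec4} is Shimorin's analytic model \cite{Sh}, and the measures are the ones constructed in \cite[Section 6]{GGR}. The telescoping of the norm in Section \ref{sec4} and the use of the harmonic series in Proposition \ref{dense} go back to Richter \cite{R88}. The contribution here is the direct proof of Theorem \ref{tail} for operator measures and arbitrary holomorphic $f,$ and the short path from it to Theorem \ref{model}.

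\section{A formula for the weighted Dirichlet integral of order $n$}\label{sec2}
Fix $n\geqslant1$ and put
\[
w_k:=\binom{k-1}{n-1},\qquad \gamma_N:=\frac{N+1}{n}\binom Nn,\qquad k,N\geqslant n.
\]
For a Hilbert space $\mathcal K,$ let $\ell^2_w(\mathcal K)$ be the space of sequences $t=(t_k)_{k\geqslant n}$ in $\mathcal K$ with $\|t\|^2:=\sum_kw_k\|t_k\|^2<\infty,$ and let $\ell^2(\mathcal K)$ be the unweighted space over the same index set.

\begin{lemma}\label{helmert}
The formula
\[
(Jt)_N:=\gamma_N^{-1/2}\sum_{k=n}^N\binom kn(t_k-t_{k+1}),\qquad N\geqslant n,
\]
defines a unitary operator $J$ from $\ell^2_w(\mathcal K)$ onto $\ell^2(\mathcal K).$
\end{lemma}
\begin{proof}
By expanding in an orthonormal basis of $\mathcal K,$ we may assume $\mathcal K=\mathbb C.$ Let $e_N$ be the sequence equal to $1$ for $n\leqslant k\leqslant N,$ to $-\binom Nn/w_{N+1}=-\frac{N+1-n}{n}$ for $k=N+1,$ and to $0$ afterwards. Since $w_k=\binom kn-\binom{k-1}n,$ summation by parts gives
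\[
\langle t,e_N\rangle=\sum_{k=n}^Nw_kt_k-\binom Nnt_{N+1}=\sum_{k=n}^N\binom kn(t_k-t_{k+1}).
\]
Taking $t=e_M$ with $M>N$ gives $0,$ and taking $t=e_N$ gives $\gamma_N.$ A sequence orthogonal to every $e_N$ is constant, and hence zero because $w_k\geqslant1.$ So the vectors $\gamma_N^{-1/2}e_N$ form an orthonormal basis of $\ell^2_w(\mathbb C),$ and $Jt$ is the sequence of coefficients of $t$ in this basis.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{tail}}]
Put $v_k:=W^kVa_k.$ By the spectral theorem,
\[
\langle P_\mu(z)x,x\rangle=(1-|z|^2)\,\big\|(I-zW^*)^{-1}Vx\big\|^2,\qquad x\in\mathcal E,\ z\in\mathbb D.
\]
Hence $D_{\mu,n}(f)=n\int_{\mathbb D}\|G(z)\|^2(1-|z|^2)^ndA(z),$ where
\[
G(z):=(I-zW^*)^{-1}V\,\frac{f^{(n)}(z)}{n!}=\sum_{N=n}^\infty z^{N-n}\,W^{-N}\sum_{k=n}^N\binom knv_k.
\]
The beta integral gives $n\int_{\mathbb D}|z|^{2(N-n)}(1-|z|^2)^ndA(z)=1/\gamma_N.$ Parseval's identity on circles therefore yields the following equality in $[0,\infty]$:
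\begin{equation}\label{parseval}
D_{\mu,n}(f)=\sum_{N=n}^\infty\frac1{\gamma_N}\Big\|\sum_{k=n}^N\binom knv_k\Big\|^2.
\end{equation}

Suppose that the right side in the theorem is finite. Then the tails $t_k=\sum_{j\geqslant k}v_j$ form an element of $\ell^2_w(\mathcal K)$ with $t_k-t_{k+1}=v_k.$ By \eqref{parseval} and Lemma \ref{helmert}, $D_{\mu,n}(f)=\|Jt\|^2=\|t\|^2,$ as claimed.

Suppose instead that $D_{\mu,n}(f)<\infty.$ By \eqref{parseval} and the surjectivity of $J,$ there is $t\in\ell^2_w(\mathcal K)$ such that $\sum_{k=n}^N\binom kn(t_k-t_{k+1}-v_k)=0$ for all $N\geqslant n.$ Thus $t_k-t_{k+1}=v_k$ for $k\geqslant n.$ As $t_k\to0,$ the series $\sum_{j\geqslant k}v_j$ converges to $t_k.$ So the right side in the theorem is finite, and we are in the first case.
\end{proof}

We now restate the theorem in a notation that applies equally to functions and to operators. For a linear map $L$ on a vector space $X$ and a function $p:X\to[0,\infty],$ set
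\[
\Sigma_Lp(x):=\sum_{k=1}^\infty p(L^kx).
\]
An integer $k$ is an ordered sum of $n$ positive integers in $\binom{k-1}{n-1}$ ways. Hence
\begin{equation}\label{iterate}
\Sigma_L^np(x)=\sum_{k=n}^\infty\binom{k-1}{n-1}p(L^kx),\qquad n\geqslant1.
\end{equation}
Moreover,
\begin{equation}\label{difference}
\Sigma_Lp(Tx)=p(x)+\Sigma_Lp(x)\quad\text{whenever }LT=I.
\end{equation}

Let $Bf:=(f-f(0))/z$ be the backward shift on $\mathcal O(\mathbb D,\mathcal E).$ With a dilation $(V,W)$ of $\mu$ we associate the function
\begin{equation}\label{q}
q(f):=\Big\|\sum_{j=0}^\infty W^jVa_j\Big\|^2,\qquad f=\sum_{j=0}^\infty a_jz^j,
\end{equation}
where $q(f):=\infty$ if the series in $\mathcal K$ diverges. Since $W$ is unitary, $q(zf)=q(f)$ and $q(B^kf)=\|\sum_{j\geqslant k}W^jVa_j\|^2.$ Theorem \ref{tail} thus says that
\begin{equation}\label{key}
D_{\mu,n}=\Sigma_B^nq.
\end{equation}

\section{Weighted Dirichlet-type spaces and polynomial approximation}\label{sec3}
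In this section $m\geqslant2,$ and $\pmb\mu=(\mu_1,\ldots,\mu_{m-1})$ is a tuple of $\mathcal B(\mathcal E)$-valued semi-spectral measures. Choose a dilation of each $\mu_r,$ and let $q_r$ be the associated function \eqref{q}. By \eqref{key},
\begin{equation}\label{norm}
\|f\|_{\pmb\mu}^2=\|f\|^2_{H^2(\mathcal E)}+\sum_{r=1}^{m-1}\Sigma_B^rq_r(f).
\end{equation}

\begin{prop}\label{shift}
The operator $M_z$ on $\mathcal H_{\pmb\mu}(\mathcal E)$ is a bounded analytic $m$-isometry which satisfies \eqref{ineq}, and $\ker M_z^*=\mathcal E.$
\end{prop}
\begin{proof}
Let $f\in\mathcal H_{\pmb\mu}(\mathcal E).$ The series defining $q_r(f)$ converges, so $q_r(B^kf)$ is finite for all $k\geqslant0.$ The weights in \eqref{iterate} are nondecreasing in $k,$ and $\binom{k-1}{j-1}\leqslant\binom{k-1}{r-1}$ when $1\leqslant j\leqslant r$ and $k$ is large. It follows that $Bf\in\mathcal H_{\pmb\mu}(\mathcal E)$ and that $\Sigma_B^jq_r(f)<\infty$ for $0\leqslant j\leqslant r.$ By \eqref{difference},
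\begin{equation}\label{lower}
\Sigma_B^jq_r(zf)-\Sigma_B^jq_r(f)=\Sigma_B^{j-1}q_r(f),\qquad1\leqslant j\leqslant r.
\end{equation}
In particular $zf\in\mathcal H_{\pmb\mu}(\mathcal E),$ and $M_z$ is bounded by the closed graph theorem. It is analytic because only the zero function vanishes to infinite order at $0.$

Put $b_s(f):=\langle\beta_s(M_z)f,f\rangle,$ so that $b_{s+1}(f)=b_s(zf)-b_s(f).$ The Hardy norm and the functions $q_r$ are unchanged when $f$ is replaced by $zf.$ Starting from \eqref{norm} and applying \eqref{lower} repeatedly, we get
\[
b_s=\sum_{r=s}^{m-1}\Sigma_B^{r-s}q_r,\qquad s=1,\ldots,m.
\]
Hence $b_m=0,$ and $b_s=q_s+\Sigma_Bb_{s+1}\geqslant\Sigma_Bb_{s+1}$ for $1\leqslant s\leqslant m-1.$

It remains to identify $B$ with $L_{M_z}.$ By the definition of the norm, the constants are orthogonal to the range of $M_z.$ Applying $M_z^*$ to $f=f(0)+zBf$ gives $M_z^*f=M_z^*M_zBf,$ that is, $L_{M_z}f=Bf.$ This proves \eqref{ineq}, and also that $\ker M_z^*=\ker B=\mathcal E.$
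\end{proof}

The Taylor polynomials of a function in $\mathcal H_{\pmb\mu}(\mathcal E)$ need not converge to it in norm (see \cite[Theorem 1.6]{MR}), but a subsequence of them does.

\begin{prop}\label{dense}
Let $f=\sum_ka_kz^k\in\mathcal H_{\pmb\mu}(\mathcal E)$ and $g_N:=\sum_{k\geqslant N}a_kz^k.$ Then $\liminf_{N\to\infty}\|g_N\|_{\pmb\mu}=0.$ In particular, the $\mathcal E$-valued polynomials are dense in $\mathcal H_{\pmb\mu}(\mathcal E).$
\end{prop}
\begin{proof}
For $k\geqslant1$ put $c_k:=\sum_{r=1}^{m-1}\binom{k-1}{r-1}q_r(B^kf).$ By \eqref{norm} and \eqref{iterate}, $\sum_kc_k<\infty.$ Since the harmonic series diverges, $\liminf Nc_N=0.$ Now $q_r(B^kg_N)$ equals $q_r(B^Nf)$ for $k\leqslant N$ and $q_r(B^kf)$ for $k>N.$ Also $\sum_{k=1}^N\binom{k-1}{r-1}\leqslant N\binom{N-1}{r-1}.$ Therefore
\[
\|g_N\|^2_{\pmb\mu}\leqslant\sum_{k\geqslant N}\|a_k\|^2+Nc_N+\sum_{k>N}c_k,
\]
and the assertion follows.
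\end{proof}

\section{The model theorem}\label{sec4}

\begin{proof}[\textbf{Proof of Theorem \ref{model}}]
The conditions in (i) are invariant under unitary equivalence, so (ii)$\Rightarrow$(i) follows from Proposition \ref{shift}.

Assume (i). Write $L:=L_T$ and $b_r(x):=\langle\beta_r(T)x,x\rangle.$ The operator $P:=I-TL$ is the orthogonal projection onto $\mathcal E=\ker T^*=\ker L,$ and iteration of $x=Px+TLx$ gives
\begin{equation}\label{taylor}
x=\sum_{k=0}^{N-1}T^kPL^kx+T^NL^Nx,\qquad x\in\mathcal H,\ N\geqslant1.
\end{equation}

\medskip
\noindent\textbf{Step 1: an expansion of the norm.} Newton's forward difference formula gives $\|T^Nx\|^2=\sum_{r=0}^{m-1}\binom Nrb_r(x).$ Dividing by $\binom N{m-1}$ and letting $N\to\infty,$ we see that $b_{m-1}\geqslant0.$ By \eqref{ineq} and downward induction, $b_r\geqslant0$ for $1\leqslant r\leqslant m-1,$ and the operators
\[
A_r:=\beta_r(T)-\sum_{k=1}^\infty{L^*}^k\beta_{r+1}(T)L^k,\qquad r=1,\ldots,m-1,
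\]
are positive. (Here $A_{m-1}=\beta_{m-1}(T).$) Put $p_r(x):=\langle A_rx,x\rangle.$ Then $b_r=p_r+\Sigma_Lb_{r+1}$ and $b_m=0,$ so $\Sigma_Lb_1=\sum_{r=1}^{m-1}\Sigma_L^rp_r.$ Next,
\[
\|x\|^2=\|Px\|^2+\|TLx\|^2=\|Px\|^2+b_1(Lx)+\|Lx\|^2.
\]
All the terms are nonnegative, so we may iterate this identity and pass to the limit. The result is
\begin{equation}\label{expansion}
\|x\|^2=\sum_{k=0}^\infty\|PL^kx\|^2+\sum_{r=1}^{m-1}\Sigma_L^rp_r(x)+\lim_{N\to\infty}\|L^Nx\|^2.
\end{equation}
In particular,
\[
(Ux)(z):=\sum_{k=0}^\infty(PL^kx)z^k
\]
defines a linear map $U:\mathcal H\to H^2(\mathcal E).$ We have $UL=BU,$ and $UTx=zUx$ because $PT=0$ and $LT=I.$

\medskip
\noindent\textbf{Step 2: the measures.} Fix $r\in\{1,\ldots,m-1\}.$ When $x$ is replaced by $Tx,$ both $b_r(x)$ and $\Sigma_Lb_{r+1}(x)$ increase by $b_{r+1}(x),$ the latter by \eqref{difference}. Hence $p_r(Tx)=p_r(x).$ So $A_r^{1/2}x\mapsto A_r^{1/2}Tx$ defines an isometry on the closure of the range of $A_r^{1/2}.$ Extend it to a unitary operator $W_r$ on a larger space, with spectral measure $F_r,$ and set
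\[
V_r:=A_r^{1/2}|_{\mathcal E},\qquad\mu_r(\cdot):=V_r^*F_r(\cdot)V_r.
\]
Then $\mu_r$ is a semi-spectral measure with dilation $(V_r,W_r).$ Let $q_r$ be the associated function \eqref{q}. Applying $A_r^{1/2}$ to \eqref{taylor}, we obtain
\[
A_r^{1/2}x=\sum_{k=0}^{N-1}W_r^kV_rPL^kx+W_r^NA_r^{1/2}L^Nx.
\]
The last term has squared norm $p_r(L^Nx).$ This tends to $0$ by \eqref{iterate}, since $\Sigma_L^rp_r(x)<\infty$ by \eqref{expansion}. Consequently $q_r(Ux)=p_r(x)$ for all $x\in\mathcal H.$ Using $UL=BU$ and \eqref{key}, we get
\[
\Sigma_L^rp_r(x)=\Sigma_B^rq_r(Ux)=D_{\mu_r,r}(Ux).
\]
With $\pmb\mu:=(\mu_1,\ldots,\mu_{m-1}),$ the expansion \eqref{expansion} now reads
\begin{equation}\label{final}
\|x\|^2=\|Ux\|^2_{\pmb\mu}+\lim_{N\to\infty}\|L^Nx\|^2,\qquad x\in\mathcal H.
\end{equation}
Thus $U$ is a contraction from $\mathcal H$ into $\mathcal H_{\pmb\mu}(\mathcal E)$ with $UT=M_zU.$

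\medskip
\noindent\textbf{Step 3: $U$ is unitary.} Let $\mathcal H_0$ be the linear span of the spaces $T^k\mathcal E,$ $k\geqslant0.$ For $e\in\mathcal E$ we have $UT^ke=z^ke,$ and $L^NT^ke=0$ when $N>k.$ By \eqref{final}, $U$ maps $\mathcal H_0$ isometrically onto the $\mathcal E$-valued polynomials. By Proposition \ref{dense}, it maps $\overline{\mathcal H_0}$ isometrically onto $\mathcal H_{\pmb\mu}(\mathcal E).$

If $Ux=0,$ then \eqref{taylor} gives $x=T^NL^Nx$ for every $N,$ and so $x=0$ because $T$ is analytic. Since $U$ is injective and already maps $\overline{\mathcal H_0}$ onto $\mathcal H_{\pmb\mu}(\mathcal E),$ we conclude that $\overline{\mathcal H_0}=\mathcal H.$ Hence $U$ is unitary, and (ii) holds.
\end{proof}

\begin{rem}
The equality $\overline{\mathcal H_0}=\mathcal H$ is the wandering subspace property of $T.$ In \cite{GGR} it is an input to the model theorem, whereas here it is a consequence. It can fail if \eqref{ineq} is weakened to $\beta_1(T)\geqslant0,$ already for $m=3,$ by an example of Suciu \cite[Proposition 3.1]{Su}. The dilation estimate and the theorem on $m$-concave operators \cite[Theorems 1.1 and 1.3]{GGR} are of independent interest; they are neither used nor reproved here.
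\end{rem}

\end{document}
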